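\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\rd}{\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\vr}{\varrho}

\title{The second order upper bound of Erd\H os, Schlein and Yau\\
for the low density Bose gas: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the thermodynamic limit of a three dimensional Bose gas of small density $\vr$, with a repulsive pair potential $V=\lambda\tilde V$ of scattering length $a$. For small $\lambda$, Erd\H os, Schlein and Yau found a trial state with energy per particle
\[
4\pi a\vr\Big[1+\frac{128}{15\sqrt\pi}(\vr a^3)^{1/2}S_\lambda\Big]+O(\vr^2|\log\vr|),
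\qquad 1\le S_\lambda\le 1+C\lambda .
\]
We derive their theorem from one exact identity, two sign observations and one elementary integral. The proof works for every $\lambda>0$, gives the same constant $S_\lambda$, and improves the error to $O(\vr^2)$ with an explicit coefficient.
\end{abstract}

\section{Introduction}

The ground state energy of a dilute Bose gas was predicted in the 1950s, but deriving it from the many-body Hamiltonian has taken much longer. For a repulsive interaction with scattering length $a$ and for small density $\vr$, Lee, Huang and Yang \cite{LYang,LHY}, building on Bogoliubov \cite{B}, found the energy per particle
\begin{equation}\label{LHY}
\varepsilon=4\pi a\vr\Big[1+\frac{128}{15\sqrt\pi}(\vr a^3)^{1/2}+\cdots\Big].
\end{equation}
The first term was established from above by Dyson \cite{D} and from below by Lieb and Yngvason \cite{LY}. Erd\H os, Schlein and Yau \cite{ESY} obtained an upper bound whose second term has the right order. For a weak potential $V=\lambda\tilde V$, its coefficient exceeds the one in \eqref{LHY} by a factor $1+O(\lambda)$.

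The exact coefficient was reached from above by Yau and Yin \cite{YY}. Simpler proofs are given in \cite{BCS,BOS}, and hard spheres and general potentials are treated in \cite{HS,GP}. The matching lower bound is due to Fournais and Solovej \cite{FS}. These upper bounds are asymptotically sharper than that of \cite{ESY}, but they need more complicated states and long proofs. In this paper we return to the theorem of \cite{ESY} and give a short proof of it.

The trial states consist of a condensate and of pairs with opposite momenta. They go back to Bogoliubov and to Girardeau and Arnowitt \cite{GA}; see also \cite{Sol}. Their energy is given by the functional of Critchley and Solomon \cite{CS}. Besides \cite{ESY}, the closest works are those of Aaen \cite{A} and of Napi\'orkowski, Reuvers and Solovej \cite{NRS}. Aaen extended the calculation of \cite{ESY} to higher dimensions for smooth compactly supported potentials. He needs no weak coupling, and in three dimensions his error is again $O(\vr^2|\log\vr|)$. In \cite{NRS} the minimum of the functional is determined up to $o(\vr^{3/2})$ per particle, assuming that $\wh V$ is nonnegative and has three bounded derivatives; see also \cite{Sch} and the review \cite{Sol2}.

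From \cite{ESY,NRS} we take the general plan: expand the pair function around the scattering solution $1-w$, then minimize separately at each momentum. In those papers the Fourier transforms of $V$ and $g=V(1-w)$ must afterwards be replaced by their values at zero momentum, and the cost of this must be estimated. We arrange the calculation so that both replacements \emph{have a sign}. The exchange energy is at most the direct energy, and the minimum at momentum $p$ is increasing in $\wh g_p^{\,2}\le(8\pi a)^2$. One error term is left, and it is controlled by the integral of $p^{-2}(p^2+\mu)^{-1}$ for a constant $\mu>0$. No Born series, regularity of Fourier transforms or division into momentum regions is needed.

This gives the upper bound. The theorem of \cite{ESY} is stated as an equality for a suitable trial state, and we obtain the equality by adjusting a momentum cutoff. If $\int|x|V<\infty$, every large cutoff will do.

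\section{Setup}

Let $\Lambda$ be the torus of side $L$, represented by $[-L/2,L/2]^3$, and let $\Lambda^*=(2\pi\Z/L)^3$. On the bosonic Fock space with vacuum $|0\rangle$ we have operators $a_p,a_p^+$, $p\in\Lambda^*$, with $[a_p,a_q^+]=\delta_{pq}$. In terms of the periodic field $\psi_x=L^{-3/2}\sum_pe^{ip\cdot x}a_p$, the Hamiltonian of \cite{ESY} is
\[
H=\sum_pp^2a_p^+a_p+\frac12\int_\Lambda\!\int_\Lambda V(x)\,
\psi^+_{y+x}\psi^+_y\psi_y\psi_{y+x}\,\rd x\,\rd y .
\]
We put $N=\vr L^3$ and always let $L\to\infty$ first, at fixed $\vr$.

In infinite volume we write $\int_x=\int_{\R^3}\rd x$ and $\int_p=(2\pi)^{-3}\int_{\R^3}\rd p$. The Fourier transform and its inverse are $\wh f_p=\int_xe^{-ip\cdot x}f$ and $f(x)=\int_pe^{ip\cdot x}\wh f_p$. If $f$ and $\wh\varphi$ are even and integrable, Fubini's theorem gives
\begin{equation}\label{pars}
\int_xf\varphi=\int_p\wh f\,\wh\varphi .
\end{equation}

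\section{The trial state}

For $N_0>0$ and real numbers $c_k=c_{-k}\in(-1,1)$, finitely many of them nonzero, let
\begin{equation}\label{state}
\Psi=\exp\Big(\frac12\sum_{k\ne0}c_ka_k^+a_{-k}^++\sqrt{N_0}\,a_0^+\Big)|0\rangle .
\end{equation}
We denote expectations in $\Psi/\|\Psi\|$ by $\langle\,\cdot\,\rangle$, set $E=\langle H\rangle$, and require
\begin{equation}\label{number}
\sum_p\langle a_p^+a_p\rangle=N .
\end{equation}

As in \cite{ESY}, the zero energy scattering solution $1-w$ is the radial function with
\[
-\Delta w=\tfrac12V(1-w),\qquad 0\le w<1,\qquad w(x)\to0\ \text{ as }|x|\to\infty .
\]
The function $g$, the scattering length $a$ and the number $h$ are defined by
\[
g=V(1-w),\qquad 8\pi a=\int_xg,\qquad 8\pi a(1+h)=\int_xV=\wh V_0 .
\]
Finally, let
\[
\Phi(h)=\int_0^\infty y^{1/2}\Big(\sqrt{(y+2h)(y+2+2h)}-(y+1+2h)+\frac1{2y}\Big)\rd y .
\]

\begin{theorem}\label{main}
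Let $\tilde V\not\equiv0$ be smooth and radial, with $0\le\tilde V(x)\le C(1+|x|)^{-3-\delta}$ for some $\delta>0$. Let $V=\lambda\tilde V$ with any $\lambda>0$. For every sufficiently small $\vr$ one can choose $c_k$ and $N_0$ so that \eqref{number} holds for large $L$ and
\begin{equation}\label{result}
\lim_{L\to\infty}\frac EN
=4\pi a\vr\Big[1+\sqrt{\frac{32}\pi}\,\Phi(h)\,(\vr a^3)^{1/2}\Big]+O(\vr^2).
\end{equation}
The constant in the error term depends only on $a$ and $h$.
\end{theorem}

Theorem 1 of \cite{ESY} is this statement for small $\lambda$ and with error $O(\vr^2|\log\vr|)$.

To compare with \eqref{LHY}, put $S_\lambda=\Phi(h)/\Phi(0)$. The derivative
\[
\Phi'(h)=2\int_0^\infty y^{1/2}\Big[\big(1-(y+1+2h)^{-2}\big)^{-1/2}-1\Big]\rd y
\]
is positive and decreasing. Elementary integration gives $\Phi(0)=16\sqrt2/15$ and $\Phi'(0)=4\sqrt2/3$. Hence $1\le S_\lambda\le1+\frac54h$, and $h=O(\lambda)$ by Lemma \ref{scatt} below.

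The proof also bounds the ground state energy $E_0(N,L)$ of exactly $N$ particles. Let $\varepsilon(\vr)$ be the upper limit of $E_0(N,L)/N$ as $N=\vr L^3\to\infty$.

\begin{corollary}\label{cor}
Whenever $8\pi(1+2h)\vr a^3<1$,
\[
\varepsilon(\vr)\le4\pi a\vr\Big[1+\frac{128}{15\sqrt\pi}(\vr a^3)^{1/2}S_\lambda
+16\pi(1+h)(1+2h)\,\vr a^3\Big].
\]
\end{corollary}

\section{Computation of the energy}

Let $c$ be a real even function on $\R^3$ with $\sup|c|<1$ and $\int_p(|c|+p^2c^2)<\infty$. Define real functions $\alpha(x),\gamma(x)$ and numbers $n,\vr_0$ by
\[
\wh\alpha=\frac c{1-c^2},\qquad \wh\gamma=\frac{c^2}{1-c^2},\qquad
n=\int_p\wh\gamma,\qquad \vr_0=\vr-n .
\]
We call $c$ \emph{admissible} if, in addition, $n<\vr$. In that case we set
\begin{equation}\label{func}
\cE(c)=\int_pp^2\wh\gamma+\frac12\int_xV\big[(\vr_0+\alpha)^2+(\vr_0+\gamma)^2+\vr^2-2\vr_0^2\big].
\end{equation}
The truncations $c^K=c\,\mathbf 1_{\{|p|\le K\}}$, $0\le K\le\infty$, are then admissible as well.

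\begin{lemma}\label{energy}
Let $c$ be admissible and continuous. Then $\cE(c^K)$ is continuous in $K\in[0,\infty]$. If $K<\infty$ and $c_k=c^K(k)$, then \eqref{number} determines $N_0>0$ for large $L$, and $E/L^3\to\cE(c^K)$.
\end{lemma}

\begin{proof}
Continuity in $K$ follows from the integrability of $\wh\alpha$, $\wh\gamma$, $p^2\wh\gamma$ and $V$.

Now fix $K<\infty$ and replace $c$ by $c^K$. By \eqref{state}, $\Psi$ is annihilated by the operators
\[
b_0=a_0-\sqrt{N_0},\qquad b_p=\frac{a_p-c_pa_{-p}^+}{\sqrt{1-c_p^2}}\quad(p\ne0),
\]
which satisfy the canonical commutation relations. For $p\neq0$ we have $a_p=(b_p+c_pb_{-p}^+)/\sqrt{1-c_p^2}$. Thus $\phi_x=\psi_x-\sqrt{\vr_{0,L}}$, with $\vr_{0,L}=N_0/L^3$, is linear in the $b_p,b_p^+$, and
\[
\langle\phi_{y+x}\phi_y\rangle=\alpha_L(x):=\frac1{L^3}\sum_{p\ne0}e^{ip\cdot x}\wh\alpha_p,
\qquad
\langle\phi^+_{y+x}\phi_y\rangle=\gamma_L(x):=\frac1{L^3}\sum_{p\ne0}e^{ip\cdot x}\wh\gamma_p .
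\]
The kinetic energy is $\sum_pp^2\wh\gamma_p$. With $n_L=\gamma_L(0)$, the constraint \eqref{number} reads $\vr_{0,L}=\vr-n_L$.

By Wick's rule, the odd moments of $\phi,\phi^+$ vanish and a fourth moment is the sum over its three pairings. Therefore
\begin{align*}
\langle\psi^+_{y+x}\psi^+_y\psi_y\psi_{y+x}\rangle
&=\vr_{0,L}^2+2\vr_{0,L}(\alpha_L+\gamma_L+n_L)+\alpha_L^2+\gamma_L^2+n_L^2\\
&=(\vr_{0,L}+\alpha_L)^2+(\vr_{0,L}+\gamma_L)^2+\vr^2-2\vr_{0,L}^2 .
\end{align*}
All momentum sums are Riemann sums of continuous functions over the ball $|p|\le K$. Hence the kinetic energy per volume converges, $\vr_{0,L}\to\vr_0>0$, and $\alpha_L\to\alpha$, $\gamma_L\to\gamma$ pointwise and boundedly. Since $V$ is integrable, dominated convergence gives $E/L^3\to\cE(c^K)$.
\end{proof}

\section{The scattering problem}

Since $g$ is nonnegative, radial and integrable, $\wh g$ is real, even and continuous, and $|\wh g_p|\le8\pi a$.

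\begin{lemma}\label{scatt}
The function $\wh w_p:=\wh g_p/(2p^2)$ is integrable, and its inverse Fourier transform is $w$. Moreover $h>0$, and $h=O(\lambda)$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Since $p^{-2}\in L^1+L^2$ and $0\le g\le V$, we have $\int_p|\wh w|\le C(\|V\|_1+\|V\|_2)=C'\lambda$. The inverse transform of $\wh w$ vanishes at infinity and has Laplacian $-g/2$. Its difference from $w$ is thus harmonic and vanishes at infinity, so it is zero. By \eqref{pars},
\[
8\pi ah=\int_xVw\ge\int_xgw=\int_p\frac{\wh g_p^{\,2}}{2p^2}>0 .
\]
Finally, $h/(1+h)=\int_xVw\big/\int_xV\le\|w\|_\infty\le C'\lambda$.
\end{proof}

\section{The minimization}

Put
\[
\beta=8\pi a\vr,\qquad \mu=2\vr\wh V_0-\beta=(1+2h)\beta,\qquad
A=p^2+\mu,\qquad B=\vr\,\wh g_p ,
\]
so that $|B|\le\beta<\mu$. We first expand $\cE$ around $\alpha=-\vr w$.

\begin{lemma}\label{ident}
For admissible $c$, let $u=\alpha+\vr w$. Then
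\begin{equation}\label{id}
\cE(c)=4\pi a\vr^2+\int_p\Big(A\wh\gamma+B\wh\alpha+\frac{B^2}{4p^2}\Big)+R-D_1,
\end{equation}
where
\[
R=\frac12\int_xV\big[(u-n)^2-2n^2\big],\qquad
D_1=\frac12\int_xV\big[\vr^2-(\vr_0+\gamma)^2\big]\ge0 .
\]
\end{lemma}

\begin{proof}
Since $\vr_0+\alpha=\vr(1-w)+(u-n)$, Lemma \ref{scatt} and \eqref{pars} give
\begin{align*}
\frac12\int_xV\big[(\vr_0+\alpha)^2-(u-n)^2\big]
&=\frac{\vr^2}2\int_xg(1-w)+\vr\int_xg(\alpha+\vr w-n)\\
&=4\pi a\vr^2-\beta n+\int_p\Big(B\wh\alpha+\frac{B^2}{4p^2}\Big).
\end{align*}
The other three interaction terms in \eqref{func} contribute
\[
\wh V_0(\vr^2-\vr_0^2)-D_1=2\vr\wh V_0\,n-\wh V_0\,n^2-D_1 .
\]
The terms $-\beta n$ and $2\vr\wh V_0n$ add up to $\mu\int_p\wh\gamma$, and \eqref{id} follows. Finally, $\wh\gamma\ge0$ implies $|\gamma(x)|\le n$. Hence $|\vr_0+\gamma|\le\vr$ and $D_1\ge0$.
\end{proof}

At each momentum we take Bogoliubov's minimizer of $A\wh\gamma+B\wh\alpha$:
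\begin{equation}\label{choice}
c=-\frac B{A+\omega},\qquad \omega=\sqrt{A^2-B^2}.
\end{equation}
Then $1-c^2=2\omega/(A+\omega)$, and therefore
\begin{equation}\label{values}
\wh\alpha=-\frac B{2\omega},\qquad
\wh\gamma=\frac{B^2}{2\omega(A+\omega)}=\frac{A-\omega}{2\omega},\qquad
A\wh\gamma+B\wh\alpha=\frac{\omega-A}2 .
\end{equation}
Our estimates come from the following remark. For $0\le s\le\beta^2$ we have $\sqrt{A^2-s}\ge A-\beta$, so
\begin{equation}\label{basic}
p^2\le\sqrt{A^2-s}\le A,\qquad\text{and hence}\qquad
0\le\frac1{p^2}-\frac1{\sqrt{A^2-s}}\le\frac\mu{p^2A}.
\end{equation}

\begin{lemma}\label{error}
If $a^2\mu<1$, then the function \eqref{choice} is continuous and admissible, and
\[
|R|\le C_0\vr^3,\qquad C_0=64\pi^2(1+h)(1+2h)a^4 .
\]
\end{lemma}

\begin{proof}
Continuity is clear. From $|c|\le|B|/A$ we get $|c|\le\beta/\mu<1$, $|c|\le2\vr|\wh w|$ and $p^2c^2\le\beta|c|$. Thus $|c|+p^2c^2$ is integrable.

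By \eqref{values}, $\wh u=\frac B2(p^{-2}-\omega^{-1})$. So \eqref{basic} with $s=B^2$ shows that $|\wh u_p|$ and $\wh\gamma_p$ are both at most
\begin{equation}\label{major}
m_p=\frac{\beta\mu}{2p^2(p^2+\mu)},\qquad\text{where}\qquad
\int_pm_p=\frac{\beta\mu}{4\pi^2}\int_0^\infty\frac{\rd k}{k^2+\mu}=a\vr\sqrt\mu .
\end{equation}
Hence $n$ and $\|u\|_\infty$ are at most $a\vr\sqrt\mu<\vr$. Since $-2n^2\le(u-n)^2-2n^2\le2u^2$, we conclude that $|R|\le\wh V_0a^2\vr^2\mu=C_0\vr^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $a^2\mu<1$ and let $c$ be given by \eqref{choice}. By \eqref{values}, the integrand in \eqref{id} equals $F_p(B^2)$, where
\[
F_p(s)=\frac12\Big(\sqrt{A^2-s}-A+\frac s{2p^2}\Big),\qquad 0\le s\le\beta^2 .
\]
We have $F_p(0)=0$, and the second part of \eqref{basic} says that
\begin{equation}\label{mono}
0\le F_p'(s)\le\frac{m_p}{2\beta}.
\end{equation}
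Thus $F_p(\beta^2)$ is integrable and
\[
D_2:=\int_p\big[F_p(\beta^2)-F_p(B^2)\big]\ge0 .
\]
The substitution $p^2=\beta y$ gives $\int_pF_p(\beta^2)=\beta^{5/2}\Phi(h)/(8\pi^2)$. So \eqref{id} becomes
\begin{equation}\label{final}
\cE(c)=T+R-D_1-D_2\le T+C_0\vr^3,\qquad
T:=4\pi a\vr^2\Big[1+\sqrt{\frac{32}\pi}\,\Phi(h)(\vr a^3)^{1/2}\Big].
\end{equation}

It remains to choose the cutoff. At $K=0$ we have $\cE(c^0)=4\pi a(1+h)\vr^2$. Since $h>0$, for small $\vr$
\[
\cE(c^\infty)<T+2C_0\vr^3<\cE(c^0).
\]
By Lemma \ref{energy} there is a finite $K$ with $\cE(c^K)=T+2C_0\vr^3$. The corresponding state satisfies \eqref{number}, and $E/N\to T/\vr+2C_0\vr^2$. This is \eqref{result}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The hypothesis is $a^2\mu<1$. Take the state with coefficients $c^K$, for any finite $K$, and let $\vr'<\vr$. The particle number in this state has mean $\vr L^3$ and, by Wick's rule, variance $N_0+2\sum_{p\ne0}\wh\gamma_p(1+\wh\gamma_p)=O(L^3)$. By Chebyshev's inequality it exceeds $\vr'L^3$ with probability tending to one. Since $V\ge0$, the energy $E_0(M,L)$ is nonnegative and nondecreasing in $M$. Therefore $\vr'\varepsilon(\vr')\le\cE(c^K)$. Let $K\to\infty$, use \eqref{final}, and then let $\vr\downarrow\vr'$.
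\end{proof}

\noindent\textbf{Remark (the role of the cutoff).}
Every large $K$ gives the upper bound in \eqref{result}. The special choice of $K$ only prevents the energy from being \emph{lower} than stated, and for rapidly decaying potentials it is unnecessary. Indeed,
\[
\vr^2-(\vr_0+\gamma)^2\le2\vr(n-\gamma),\qquad
\beta^2-B^2\le2\beta\vr(\wh g_0-\wh g_p)\le2\beta\vr(\wh V_0-\wh V_p),
\]
where the last step uses $g\le V$. Together with \eqref{pars}, \eqref{major} and \eqref{mono}, this gives
\[
D_1+D_2\le2\vr\int_pm_p(\wh V_0-\wh V_p)\le a\vr^2\mu\int_x|x|V .
\]
For the second inequality we used $m_p\le\beta\mu/(2|p|^4)$ and $\int_p(1-\cos p\cdot x)|p|^{-4}=|x|/(8\pi)$. So if $\int_x|x|V<\infty$, then \eqref{result} holds for all sufficiently large $K$, with an error constant that also depends on this moment.

If we only know that $\wh V_0-\wh V_p\le C|p|$, the first inequality gives the same conclusion with the error $O(\vr^2|\log\vr|)$ of \cite{ESY}. This covers $\delta\ge1$, and also every $V$ with Lipschitz continuous Fourier transform, which is the property used in \cite{ESY}. For $\delta<1$ that property can fail. The choice of $K$ in the proof above covers this case too.

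\end{document}
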